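\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def \W {\mathcal{W}}
\def \N {\mathcal{N}}
\def \V {\mathcal{V}}
\def \EE {\mathcal{E}}
\def \bg {\bar{g}}
\def \bff {\bar{f}}
\def \hg {\hat{g}}
\def \hf {\hat{f}}
\def \hW {\widehat{\mathcal{W}}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sym}{sym}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of the uniqueness of closed and smooth tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

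\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chan--Ma--Zhang that a closed and smooth tangent flow of a Ricci flow, at a singular time or at infinity, is unique. We obtain its strong form: one closed sequential limit, with arbitrary scaling factors, forces the flow to be of Type I and to converge to a shrinker at a logarithmic rate. We apply the \L ojasiewicz argument to the $\W$-functional of a conjugate heat flow, and only forward in time. One argument then covers both cases, and it needs neither pseudolocality nor entropy minimizers. The required \L ojasiewicz inequality is derived from the finite-dimensional one.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bamler's theory \cite{Bam20b,Bam20c} attaches \emph{tangent flows} to a finite-time singularity of a Ricci flow, and \emph{tangent flows at infinity} to an ancient solution. These are subsequential limits, so one asks whether they are unique. For smooth compact models, the classical approach to such a question is Simon's extension \cite{S83} of the \L ojasiewicz inequality. It was carried out by Schulze \cite{Sc14} for the mean curvature flow and by Colding--Minicozzi \cite{CM14} for tangent cones of Einstein manifolds.

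In the Ricci flow, \v Se\v sum \cite{Se06} proved convergence to a unique closed shrinker under curvature, diameter and integrability assumptions. Sun--Wang \cite{SW15} proved a \L ojasiewicz inequality for Perelman's $\mu$-functional, with which Ache \cite{Ac12} removed the integrability assumption. Chan--Ma--Zhang \cite{CMZ} then proved uniqueness assuming only that one tangent flow is closed and smooth. Finer asymptotics were obtained in \cite{CMZ22,CL25,Li26}; the recent work \cite{Li26} takes the theorem of \cite{CMZ} as its starting point. Our purpose is to give a simpler proof of that theorem.

Throughout, $(M^n,g_t)$ is a Ricci flow on a closed connected manifold. A \emph{conjugate heat flow} is a family of probability measures $d\mu_t=u_t\,dg_t$ with $u>0$ and $\partial_tu=-\Delta u+Ru$. Its \emph{potential} $f$ is defined by $u=(4\pi|t|)^{-n/2}e^{-f}$. We treat two cases together.
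\begin{enumerate}[(1)]
\item In the \emph{backward case}, $t\in(-\infty,0]$, and the Nash entropy at some point $(p_0,t_0)$ satisfies
\begin{equation}\label{nash}
\N_{p_0,t_0}(\tau)\geq -Y\quad\text{for all }\tau>0.
\end{equation}
We put $t_*=-\infty$. Conjugate heat flows need only be defined for $t\ll-1$, so the conjugate heat kernel based at any point is an example.
\item In the \emph{forward case}, $t\in[-T,0)$, and we put $t_*=0$. Conjugate heat flows are defined on $[-T,0)$. Here a conjugate heat kernel means a singular one \cite{MM15}, that is, a limit of kernels whose base times tend to $0$. Such limits always exist.
\end{enumerate}
Given a conjugate heat flow and positive numbers $\tau_j\to|t_*|$, consider the rescaled flows
\begin{equation}\label{rescaled}
\Big(\big(M,\tau_j^{-1}g_{\tau_jt}\big),\ \big(\mu_{\tau_jt}\big)\Big).
\end{equation}
A tangent flow is an $\mathbb F$-limit of such a sequence in which $\mu_t$ is a conjugate heat kernel.

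\begin{Theorem}[Uniqueness of closed and smooth tangent flows]\label{uniqueness}
In either case, suppose that one tangent flow is a smooth Ricci flow on a closed manifold. Then \eqref{rescaled} $\mathbb F$-converges to this tangent flow for every conjugate heat kernel and every sequence $\tau_j\to|t_*|$. Moreover, all conclusions of Theorem \ref{rigidity} hold.
\end{Theorem}

As in \cite{CMZ}, this follows from a stronger statement in which the scaling factors are arbitrary. Normalized shrinkers and their canonical forms are recalled in Section 2.1.

\begin{Theorem}[Rigidity of closed limits]\label{rigidity}
In either case, let $t_i\to t_*$ and $Q_i>0$, with $Q_i\to\infty$ in the forward case. Suppose that $(M,Q_ig_{t_i})$ converges in the $C^2$ Cheeger--Gromov sense to a $C^2$ metric $g_o$ on $M$. Then there is a normalized shrinker $(M,g_\infty,f_\infty)$ with the following properties.
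\begin{enumerate}[(1)]
\item $g_o$ is isometric to a constant multiple of $g_\infty$.
\item For every conjugate heat flow there are $\beta\in(0,1)$ and diffeomorphisms $\phi_t$, smooth in $t$, such that for all $k\in\mathbb N$ and all $t$ near $t_*$,
\[
\left\|\tfrac1{|t|}\phi_t^*g_t-g_\infty\right\|_{C^k_{g_\infty}}+\big\|f_t\circ\phi_t-f_\infty\big\|_{C^k_{g_\infty}}\leq C_k\big|\log|t|\big|^{-\beta}.
\]
In particular, $|t|\max_M|\Rm_{g_t}|$ has a finite positive limit, and the flow is of Type I.
\item For every conjugate heat flow and every $\tau_j\to|t_*|$, the sequence \eqref{rescaled} converges to the canonical form of $(M,g_\infty,f_\infty)$, both smoothly and in the $\mathbb F$-sense.
\end{enumerate}
\end{Theorem}

These statements contain Theorems 1.1, 1.2, 1.6 and 1.7 of \cite{CMZ}, the estimates in Corollaries 1.3 and 1.4 there, and the corollary that a closed singularity model forces a Type I singularity. We do not discuss the other two results of that paper, on base points in general metric flows and on the dichotomy when \eqref{nash} is dropped.

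The proof in \cite{CMZ} follows the gradient flow of the $\mu$-functional. This flow is available only near a shrinker, where the minimizer is unique and depends analytically on the metric \cite{SW15}. That proof therefore needs a stability theorem and a continuation argument in each time direction. It also uses Perelman's pseudolocality theorem, Bamler's backward pseudolocality theorem, his volume estimate at $H_n$-centers, and the backward uniqueness of the Ricci flow. We avoid all of these, as well as the inequality of Sun--Wang, by three observations.
\begin{enumerate}[(a)]
\item The flow modified by the potential of a conjugate heat flow exists for all time. The potential solves a backward equation, but this does no harm. By the Harnack inequality it is controlled by the geometry in the near \emph{future}, which the doubling-time estimate provides.
\item It suffices to have a \L ojasiewicz inequality for the explicit functional $\W(g,f)$, with a $C^1$ norm in place of the usual $L^2$ norm. This takes only the inverse function theorem in H\"older spaces and the classical inequality.
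\item An ancient solution need not be followed backward. We follow it forward from earlier and earlier times, and the estimates do not depend on the starting time.
\end{enumerate}
Bamler's theory enters only to turn the hypothesis of Theorem \ref{uniqueness} into that of Theorem \ref{rigidity}, in the same way as in \cite{CMZ}.

Several ingredients are borrowed. The flow in (a) is Perelman's gradient flow with fixed measure \cite{Per02}. Fang--Li \cite{FL25} and Li--Yan--Zhang \cite{LYZ26} use it to prove strong uniqueness of cylindrical and asymptotically conical tangent flows. The latter paper also has a \L ojasiewicz inequality for pairs $(g,f)$ in its setting, obtained through the minimizer. Ache \cite[Section 1.1]{Ac12} considered working with $\W$ directly, but turned to $\mu$ because of the diffeomorphism invariance and the backward equation. Our appendix is Simon's reduction \cite{S83} in Ebin's gauge \cite{Eb70}, a combination used in \cite{CM14} for another functional of a metric and a weight. Interpolating inside the length estimate is an idea of Sun--Wang \cite{SW15}, and Section 4 is the standard use of Perelman's monotonicity, as in \cite{Se06,CMZ}.

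Section 2 sets up the modified flow and the estimates for it. In Section 3 we bound the scaling factors, and in Section 4 we extract a shrinker. Both theorems are proved in Section 5. The \L ojasiewicz inequality is proved in Appendix A.

\section{Preliminaries}

We write $\|A\|_{k,g}=\sum_{j\leq k}\max_M|\nabla^jA|_g$, and omit $g$ when it is the metric under discussion. A metric on $M$ is \emph{$\Lambda$-bounded} if $|\Rm|\leq\Lambda$, $\diam\leq\Lambda$ and $\Vol\geq\Lambda^{-1}$.

\subsection{Perelman's entropy}

For a pair $(g,f)$ of a metric and a function, put
\begin{gather*}
dm=(4\pi)^{-\frac n2}e^{-f}dg,\qquad S=\Ric+\nabla^2f-\tfrac12g,\qquad w=2\Delta f-|\nabla f|^2+R+f-n,\\
\W(g,f)=\int_M\big(|\nabla f|^2+R+f-n\big)\,dm=\int_Mw\,dm.
\end{gather*}
Consider a variation with $\delta g=h$ and $\delta(dm)=v\,dm$, so that $\delta f=\frac12\tr h-v$. Perelman's first variation formula \cite{Per02} and the contracted Bianchi identity give, respectively,
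\begin{align}
\delta\W&=\int_M\big(-\langle S,h\rangle+(w-1)v\big)\,dm,\label{variation}\\
\nabla w&=2\dv S-2S(\nabla f,\cdot).\label{bianchi}
\end{align}
The pair is \emph{normalized} if $m(M)=1$, and a \emph{shrinker} if $S=0$. Let $\chi_s$ be the flow of $\nabla f$ on a normalized shrinker. Its \emph{canonical form} is the Ricci flow $|t|\chi_s^*g$ together with the conjugate heat flow $\chi_s^*m$, where $t<0$ and $s=-\log|t|$.

\subsection{The modified Ricci flow}

Fix a conjugate heat flow with potential $f_t$. We use the time $s=-\log|t|$, which increases with $t$. Thus $t_*$ corresponds to $s_*=-\infty$ in the backward case and to $s_*=+\infty$ in the forward case. Let $J$ be $(-\infty,s_0]$ or $[s_0,\infty)$ respectively, with $s_0$ chosen so that $f$ is defined for $s\in J+[0,1]$. Since $M$ is closed, the equation
\[
\partial_s\Phi_s=-|t|\,(\nabla^{g_t}f_t)\circ\Phi_s,\qquad\Phi_{s_0}=\operatorname{id},
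\]
defines diffeomorphisms for all these $s$. The \emph{modified flow} is the family of normalized pairs
\[
P_s=(\bg_s,\bff_s)=\big(|t|^{-1}\Phi_s^*g_t,\ f_t\circ\Phi_s\big).
\]
Write $W(s)=\W(P_s)$. From $\partial_tf=-\Delta f+|\nabla f|^2-R+\frac n{2|t|}$ and \eqref{variation} we get
\begin{equation}\label{modified}
\partial_sP_s=(-2S,-\tr S),\qquad\partial_s(dm)=0,\qquad W'=2\int_M|S|^2\,dm.
\end{equation}

Recall the \emph{doubling-time estimate}, a consequence of the maximum principle: if $|\Rm|\leq K$ at time $t$, then $|\Rm|\leq2K$ on $[t,t+c(n)/K]$, as long as the flow is defined.

\begin{Lemma}\label{regularity}
For every $\Lambda$ there is $\eta=\eta(n,\Lambda)\in(0,\frac13]$ with the following property. Suppose that $s\in J$, that $\bg_s$ is $\Lambda$-bounded, and that $0<\epsilon\leq\eta$. Then at all times in $[s+\epsilon,s+\eta]$ the modified flow satisfies
\begin{align}
\diam+\inj^{-1}+\|\Rm\|_l+\|\bff\|_l&\leq C(n,\Lambda,\epsilon,l)&&\text{for all }l\in\mathbb N,\label{bounds}\\
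\|S\|_k^p&\leq C(n,\Lambda,\epsilon,k,p)\,W'&&\text{for all }k\in\mathbb N,\ p>2.\label{interpolation}
\end{align}
\end{Lemma}

\begin{proof}
The claims are invariant under diffeomorphisms and parabolic rescaling. So we may take $s=0$ and estimate $g_t$ and $u_t$ themselves, labeling times by $\sigma=-\log|t|$. For small $\eta$, the doubling-time estimate gives $|\Rm|\leq2\Lambda$ for $\sigma\in[0,3\eta]$. These metrics are then uniformly equivalent. Hence their diameters and volumes are controlled, and so are their injectivity radii \cite{Ch70}. Shi's estimates \cite{Sh89} bound all derivatives of the curvature for $\sigma\in[\epsilon/4,3\eta]$.

On this interval, with time reversed, $u$ is a positive solution of a uniformly parabolic equation with controlled coefficients. It has unit mass, so $\min u\leq\Vol^{-1}\leq\max u$ at each time. The parabolic Harnack inequality \cite{Mo64} therefore gives
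\[
C^{-2}\leq C^{-1}\max_Mu(\cdot,2\eta)\leq u(\cdot,\sigma)\leq C\min_Mu(\cdot,\epsilon/3)\leq C^2\quad\text{for }\sigma\in[\epsilon/2,3\eta/2].
\]
Interior Schauder estimates now bound all derivatives of $u$, and hence of $f$, for $\sigma\in[\epsilon,\eta]$. This proves \eqref{bounds}.

By \eqref{bounds}, every $\|S\|_l$ is bounded, and the interpolation inequality
\[
\|S\|_k\leq C\|S\|_{L^2(m)}^{1-\rho}\|S\|_l^{\rho},\qquad l>k,\quad\rho=\tfrac{2k+n}{2l+n},
\]
holds with a uniform constant. Taking $l$ so large that $p(1-\rho)\geq2$ gives \eqref{interpolation}.
\end{proof}

\subsection{A \L ojasiewicz inequality for pairs}

The following inequality does not involve the Ricci flow. Its proof is in Appendix A.

\begin{Theorem}\label{loj}
Let $(M,\hg,\hf)$ be a closed normalized shrinker. There are $\theta\in[\frac12,1)$ and $C<\infty$ such that every smooth normalized pair $(g,f)$ sufficiently close to $(\hg,\hf)$ in $C^5$ satisfies
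\[
\big|\W(g,f)-\W(\hg,\hf)\big|^\theta\leq C\|S\|_{1,g}.
\]
\end{Theorem}

\subsection{Smooth convergence and \texorpdfstring{$\mathbb F$}{F}-convergence}

We say that \eqref{rescaled} converges \emph{smoothly} if, after pulling back by time-independent diffeomorphisms, the metrics and the densities converge in $C^\infty_{\rm loc}(M\times(-\infty,0))$. We quote one fact from Bamler's theory. It is a special case of the smoothness of $\mathbb F$-convergence on the regular part of a noncollapsed limit, and it is not used for Theorem \ref{rigidity}.

\begin{Theorem}[Theorem 2.5 in \cite{Bam20c}]\label{bamler}
If the tangent flow obtained from \eqref{rescaled} is a smooth Ricci flow on a closed manifold, then $(M,\tau_j^{-1}g_{-\tau_j})$ converges to its time $-1$ slice in the smooth Cheeger--Gromov sense. In particular, this slice is diffeomorphic to $M$.
\end{Theorem}

Conversely, smooth convergence implies $\mathbb F$-convergence \cite[Theorem 6.1]{CMZ21}. For closed $M$ this can be read off from the definition \cite[Section 5]{Bam20b}. At each time in $[-A,-\epsilon]$, glue the $j$-th slice to the limit slice so that every point is at distance $o(1)$ from its copy. The two measures can be coupled along the diagonal, up to mass $o(1)$. The conjugate heat kernels based at a point and at its copy are uniformly $o(1)$ apart in the $W_1$-distance, by the maximum principle for the difference of two heat flows with the same smooth initial data. Taking $(-\epsilon,0]$ as the exceptional set of times, the $\mathbb F$-distance over $[-A,0]$ is at most $\sqrt\epsilon+o(1)$.

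\section{Bounds for the scaling factors}

From here through Section 5.1 we assume the hypotheses of Theorem \ref{rigidity}. The metrics $Q_ig_{t_i}$ then have bounded curvature and diameter, and their volumes are bounded above and away from $0$.

\begin{Proposition}\label{scaling}
We have $C^{-1}\leq Q_i|t_i|\leq C$ for all large $i$. Consequently, the metrics $|t_i|^{-1}g_{t_i}$ are $\Lambda$-bounded for some $\Lambda$ independent of $i$.
\end{Proposition}

\begin{proof}
We claim that for some $c>0$,
\begin{equation}\label{volume}
\Vol(g_t)\geq c|t|^{\frac n2}\quad\text{for $t$ near $t_*$}.
\end{equation}
For any conjugate heat flow, Jensen's inequality gives $H(t):=-\int_Mu\log u\,dg_t\leq\log\Vol(g_t)$. So it suffices to find one with $H(t)\geq\frac n2\log|t|-C$. In the backward case the kernel based at $(p_0,t_0)$ will do, because by definition
\[
\N_{p_0,t_0}(t_0-t)=H(t)-\tfrac n2\log\big(4\pi e(t_0-t)\big).
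\]
In the forward case any conjugate heat flow will do. Indeed, $-H'=F:=\int_M(|\nabla f|^2+R)\,d\mu_t$, and, as in \cite[Section 1]{Per02},
\[
F'=2\int_M|\Ric+\nabla^2f|^2\,d\mu_t\geq\tfrac2nF^2.
\]
Since $F$ is finite at all negative times, this forces $F\leq\frac n{2|t|}$. Integrating proves the claim.

Since $Q_i^{n/2}\Vol(g_{t_i})$ is bounded, \eqref{volume} gives $Q_i|t_i|\leq C$.

Suppose that $Q_i|t_i|\to0$ along a subsequence. For large $i$, the doubling-time estimate gives $|\Rm|\leq CQ_i$ on all of $[t_i,0)$, so the volume varies by at most a factor of $2$ on this interval. In the forward case this contradicts $\Vol(g_{t_j})\leq CQ_j^{-n/2}\to0$. In the backward case it gives $\Vol(g_{t_i})\leq2\Vol(g_{-1})$, which contradicts \eqref{volume}.
\end{proof}

\section{A shrinker as a sequential limit}

Fix any conjugate heat flow and let $P_s$ be its modified flow. Put $s_i=-\log|t_i|$, so that $\bg_{s_i}$ is $\Lambda$-bounded, and let $\eta=\eta(n,\Lambda)$ be as in Lemma \ref{regularity}.

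\begin{Proposition}\label{sequential}
The limit $\hW=\lim_{s\to s_*}W(s)$ is finite. After passing to a subsequence, there are times $a_i\in[s_i+\frac\eta3,s_i+\frac{2\eta}3]$ with $W'(a_i)\to0$, and diffeomorphisms $\psi_i$, such that $\psi_i^*P_{a_i}$ converges smoothly to a normalized shrinker $\hat P=(\hg,\hf)$ with $\W(\hat P)=\hW$.
\end{Proposition}

\begin{proof}
The bounds \eqref{bounds} hold on $[s_i+\frac\eta3,s_i+\eta]$, uniformly in $i$. Thus the monotone function $W$ is bounded along a sequence tending to $s_*$, and $\hW$ is finite. The mean value theorem then gives the times $a_i$. By \eqref{bounds}, the Cheeger--Gromov compactness theorem and the Arzel\`a--Ascoli theorem give $\psi_i$ and a smooth limit $\hat P$. It is normalized, has entropy $\hW$, and satisfies $S=0$ by \eqref{modified}.
\end{proof}

\section{Uniqueness of the limit}

\subsection{Convergence of the modified flow}

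\begin{Proposition}\label{convergence}
There are a normalized shrinker $P_\infty=(g_\infty,f_\infty)$ and $\beta\in(0,1)$ such that $\|P_s-P_\infty\|_{k,g_\infty}=O(|s|^{-\beta})$ as $s\to s_*$, for every $k$.
\end{Proposition}

Put $E(s)=|W(s)-\hW|$. This function decreases to $0$ as $s\to s_*$, and $|E'|=W'$. Let $\theta$ be the exponent that Theorem \ref{loj} gives for $\hat P$. Fix $\kappa\in(\theta,1)$ so close to $1$ that
\[
\beta:=\frac{1-\kappa}{\kappa+\theta-1}\in(0,1).
\]
Next fix $k\geq5$, and let $\V$ be the set of smooth normalized pairs $P$ with $\|P-\hat P\|_{k,\hg}\leq\delta$. We take $\delta>0$ so small that Theorem \ref{loj} applies on $\V$, that the metrics $g$ occurring in $\V$ are $\Lambda'$-bounded for a common $\Lambda'$, and that these metrics and their norms $\|\cdot\|_{k,g}$ are uniformly equivalent.

\begin{Lemma}\label{length}
There is a constant $C_0$, independent of $i$ and $b$, with the following property. If $[a_i,b]\subset J$ and $\psi_i^*P_s\in\V$ for all $s\in[a_i,b]$, then for all $s,s'\in[a_i,b]$,
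\begin{align}
\|\psi_i^*P_s-\psi_i^*P_{s'}\|_{k,\hg}&\leq C_0\big|E(s)^{1-\kappa}-E(s')^{1-\kappa}\big|,\label{cauchy}\\
E(s)^{\kappa+\theta}&\leq C_0|E'(s)|.\label{ode}
\end{align}
\end{Lemma}

\begin{proof}
Let $\epsilon=\min\{\eta/3,\eta(n,\Lambda')\}$ and $s\in[a_i,b]$. Either $s\in[s_i+\epsilon,s_i+\eta]$, or else $s-\epsilon\in[a_i,b]$ and $\bg_{s-\epsilon}$ is $\Lambda'$-bounded. In both cases \eqref{interpolation} holds at time $s$ with a uniform constant. We use it with $p=1+\kappa/\theta>2$. Theorem \ref{loj}, applied to $\psi_i^*P_s$, gives $E^\theta\leq C\|S\|_k$. Hence
\[
E^\kappa\|S\|_k\leq C\|S\|_k^{1+\kappa/\theta}\leq C|E'|.
\]
Using $E^\theta\leq C\|S\|_k$ once more gives \eqref{ode}. Where $E>0$, we also obtain from \eqref{modified} that
\[
\|\partial_s\psi_i^*P_s\|_{k,\hg}\leq C\|S\|_k\leq C\big|(E^{1-\kappa})'\big|.
\]
If $E(s)=0$, then $W$ is constant between $s$ and $s_*$, and so is $P$. Since $E$ is monotone, integration gives \eqref{cauchy}.
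\end{proof}

\begin{proof}[Proof of Proposition \ref{convergence}]
Choose a half-line $J'\subset J$ on which $C_0E^{1-\kappa}<\delta/2$. For large $i$ we have $a_i\in J'$ and $\|\psi_i^*P_{a_i}-\hat P\|_{k,\hg}<\delta/2$. By \eqref{cauchy}, there can be no first time $b>a_i$ in $J'$ at which $\|\psi_i^*P_b-\hat P\|_{k,\hg}=\delta$. Therefore
\[
\psi_i^*P_s\in\V\quad\text{for all }s\in J'\cap[a_i,\infty).
\]
In the forward case, fix one such $i$ and replace $J'$ by $[a_i,\infty)$. In the backward case, recall that $a_i\to-\infty$. In both cases, every compact subset of $J'$ now lies in an interval $[a_i,b]$ to which Lemma \ref{length} applies.

Fix $r\in J'$. Given $s,s'\in J'$, choose such an interval containing $r$, $s$ and $s'$. Since $\psi_i^*P_r\in\V$, we may replace $\hg$ by $\psi_i^*\bg_r$ in \eqref{cauchy}, at the cost of a uniform factor. Likewise $\psi_i^*\bg_s\geq C^{-1}\psi_i^*\bg_r$. The diffeomorphism $\psi_i$ then drops out:
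\[
\|P_s-P_{s'}\|_{k,\bg_r}\leq C\big|E(s)^{1-\kappa}-E(s')^{1-\kappa}\big|,\qquad\bg_s\geq C^{-1}\bg_r\qquad\text{for all }s,s'\in J'.
\]
Thus, as $s\to s_*$, $P_s$ converges in $C^k$ to a normalized pair $P_\infty=(g_\infty,f_\infty)$ with $g_\infty$ positive definite, and
\[
\|P_s-P_\infty\|_{k,\bg_r}\leq CE(s)^{1-\kappa}.
\]
By \eqref{ode}, $E^{1-\kappa-\theta}$ grows at least linearly as $s\to s_*$, unless $E$ eventually vanishes. Hence $E^{1-\kappa}=O(|s|^{-\beta})$. Neither $P_s$ nor $\beta$ depends on $k$, so $P_\infty$ is smooth and the estimate holds for every $k$. Finally, $P_\infty$ is a shrinker because $W'(a_i)\to0$.
\end{proof}

\subsection{Uniqueness of the tangent flow}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By Proposition \ref{convergence}, $(M,g_\infty)$ is the Gromov--Hausdorff limit of $(M,|t|^{-1}g_t)$ as $t\to t_*$. By Proposition \ref{scaling}, $Q_i|t_i|\to c\in(0,\infty)$ along a subsequence. So $g_o$ and $cg_\infty$ are limits of the same sequence, and are isometric. This proves (1). Here we recall that a distance-preserving bijection between $C^2$ Riemannian manifolds is a Riemannian isometry, which is smooth if the metrics are \cite{CH70}.

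For the same reason, the limit metrics obtained from two conjugate heat flows are smoothly isometric. The isometry matches the limit potentials, since two normalized shrinker potentials of one metric on $M$ have the same Hessian and are therefore equal. So one shrinker $(g_\infty,f_\infty)$ serves for all conjugate heat flows. Now (2) is Proposition \ref{convergence}, with $\phi_t$ equal to $\Phi_{-\log|t|}$ composed with this fixed isometry. The limit of $|t|\max_M|\Rm_{g_t}|$ is positive because $\int_MR\,dg_\infty=\frac n2\Vol(g_\infty)$.

For (3), put $\sigma_j=-\log\tau_j\to s_*$ and $\chi_{j,s}=\Phi_{\sigma_j+s}^{-1}\circ\Phi_{\sigma_j}$. Let $m$ be the measure of $P_s$, which does not depend on $s$ by \eqref{modified}. For $s=-\log|t|$, the definitions give
\begin{gather*}
\Phi_{\sigma_j}^*\big(\tau_j^{-1}g_{\tau_jt}\big)=|t|\,\chi_{j,s}^*\bg_{\sigma_j+s},\qquad\Phi_{\sigma_j}^*\mu_{\tau_jt}=\chi_{j,s}^*m,\\
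\partial_s\chi_{j,s}=\big(\nabla^{\bg_{\sigma_j+s}}\bff_{\sigma_j+s}\big)\circ\chi_{j,s},\qquad\chi_{j,0}=\operatorname{id}.
\end{gather*}
By Proposition \ref{convergence}, $P_{\sigma_j+s}\to P_\infty$ smoothly, locally uniformly in $s\in\mathbb R$. Hence $\chi_{j,s}$ converges smoothly to the flow of $\nabla f_\infty$. Thus \eqref{rescaled} converges smoothly to the canonical form. By Section 2.4, it also converges in the $\mathbb F$-sense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Let $\tau_i$ be the scales that produce the given tangent flow. By Theorem \ref{bamler}, the hypotheses of Theorem \ref{rigidity} hold with $t_i=-\tau_i$ and $Q_i=\tau_i^{-1}$. By part (3) of that theorem, all sequences \eqref{rescaled}, including the given one, have the same $\mathbb F$-limit.
\end{proof}

\appendix

\section{Proof of Theorem \ref{loj}}

We start from the classical inequality of \L ojasiewicz \cite{Lo65}: if $\Gamma$ is real analytic near $0\in\mathbb R^d$ and $\Gamma(0)=0$, then $|\Gamma|^\theta\leq C|d\Gamma|$ near $0$ for some $\theta\in[\frac12,1)$.

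Fix $\alpha\in(0,1)$. Let $\hat m$ and $\hW$ be the measure and the entropy of $(\hg,\hf)$. The operators $\nabla$, $\Delta$, $\dv$ and the H\"older norms below are those of $\hg$. Unless stated otherwise, $L^2$ products and adjoints refer to $\hg$ and $\hat m$. We parametrize nearby pairs, normalized or not, by small $x=(h,v)\in C^{2,\alpha}$, where
\[
g=\hg+h,\qquad dm=e^v\,d\hat m,\qquad\text{that is,}\quad f=\hf-v+\tfrac12\log\det(\hg^{-1}g).
\]
Add to $\W$ a Lagrange multiplier and a gauge-fixing term:
\[
\EE(x)=\W(g,f)-\hW-(\hW-1)\big(m(M)-1\big)-\tfrac12\int_M|\dv h|^2\,d\hat m.
\]
By \eqref{variation}, the $L^2$ gradient of $\EE$ is
\begin{equation}\label{gradient}
G(x)=\Big(-e^v\,\hg g^{-1}Sg^{-1}\hg-\dv^*\dv h,\ \ e^v\big(w-\hW\big)\Big).
\end{equation}
In local coordinates, $G$ and the integrand of $\EE$ are polynomials, with smooth coefficients, in $x$, $\partial x$, $\partial^2x$, $g^{-1}$, $e^v$ and $\log\det g$. Since $C^{0,\alpha}$ is a Banach algebra, $\EE:C^{2,\alpha}\to\mathbb R$ and $G:C^{2,\alpha}\to C^{0,\alpha}$ are analytic near $0$. On the shrinker, $w$ is constant by \eqref{bianchi}, and so equals $\hW$. Thus $\EE(0)=0$ and $G(0)=0$.

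\begin{Lemma}\label{simon}
There is $\theta\in[\frac12,1)$ such that $|\EE(x)|^\theta\leq C\|G(x)\|_{C^{0,\alpha}}$ for all small $x\in C^{2,\alpha}$.
\end{Lemma}

\begin{proof}
The operator $L=dG(0)$ is formally self-adjoint, being a Hessian. Up to terms of order at most one, the usual linearizations of $\Ric$ and $R$, together with $\delta f=\frac12\tr h-v$, give
\[
\delta S\simeq-\tfrac12\Delta h+\sym\nabla\dv h-\nabla^2v,\qquad\delta w\simeq\dv\dv h-2\Delta v.
\]
Also $\dv^*\dv h\simeq-\sym\nabla\dv h$. Hence
\[
L(h,v)\simeq\big(\tfrac12\Delta h+\nabla^2v,\ \dv\dv h-2\Delta v\big).
\]
If $(h,v)$ is in the kernel of the symbol at a unit covector $\xi$, then $h=-2v\,\xi\otimes\xi$ and $h(\xi,\xi)=2v$, so $v=0$ and $h=0$. Thus $L$ is elliptic. Its kernel $K$ is finite-dimensional, and $L+\Pi:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism, where $\Pi$ is the $L^2$ projection onto $K$. By the analytic inverse function theorem, $G+\Pi$ has an analytic inverse $\Psi$ near $0$.

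Given a small $x$, put $y=\Psi(\Pi x)$ and $\gamma=\|G(x)\|_{C^{0,\alpha}}$. The maps $\Psi$ and $G$ are Lipschitz near $0$, and $x=\Psi(G(x)+\Pi x)$. So $\|x-y\|_{C^{2,\alpha}}\leq C\gamma$, and $\|G\|_{C^{0,\alpha}}\leq C\gamma$ on the segment from $x$ to $y$. Integrating along this segment gives
\[
|\EE(x)-\EE(y)|\leq C\gamma^2.
\]
The function $\Gamma=\EE\circ\Psi|_K$ is analytic. The classical inequality and the chain rule give
\[
|\EE(y)|^\theta=|\Gamma(\Pi x)|^\theta\leq C|d\Gamma(\Pi x)|\leq C\|G(y)\|_{C^{0,\alpha}}\leq C\gamma.
\]
Since $2\theta\geq1$, the last two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loj}]
We first put $g$ in Ebin's gauge \cite{Eb70}. For a small vector field $X\in C^{3,\alpha}$, let $\varphi_X$ be the diffeomorphism $p\mapsto\exp^{\hg}_pX(p)$. Near $(0,\hg)$, the map $(X,g)\mapsto\dv(\varphi_X^*g)$ is $C^1$ from $C^{3,\alpha}\times C^5$ to the space of $C^{1,\alpha}$ one-forms that are $L^2(d\hg)$-orthogonal to the Killing fields of $\hg$. Its derivative in $X$ at $(0,\hg)$ is $X\mapsto\dv\mathcal L_X\hg$. This operator is elliptic and self-adjoint in $L^2(d\hg)$, and its kernel consists of the Killing fields, so it maps onto that space. By the implicit function theorem, each $g$ near $\hg$ has an $X$ with $\dv(\varphi_X^*g)=0$, and $X\to0$ in $C^{3,\alpha}$ as $g\to\hg$ in $C^5$.

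Now let $(g,f)$ be as in the theorem. The pair $\varphi_X^*(g,f)$ is normalized and corresponds to a small $x=(h,v)\in C^{2,\alpha}$ with $\dv h=0$. Hence $\EE(x)=\W(g,f)-\hW$. Let $S$ and $w$ be computed from $(g,f)$, so that \eqref{gradient} involves $\varphi_X^*S$ and $w\circ\varphi_X$. Since $X$ is small in $C^{3,\alpha}$, Lemma \ref{simon} gives
\[
|\W(g,f)-\hW|^\theta\leq C\|S\|_1+C\|w-\hW\|_1.
\]
The function $w$ has $m$-average $\W(g,f)$, and $|\nabla w|\leq C\|S\|_1$ by \eqref{bianchi}. Therefore
\[
|\W(g,f)-\hW|^\theta\leq C\|S\|_1+C|\W(g,f)-\hW|.
\]
Since $\theta<1$, the last term is absorbed by the left side when $(g,f)$ is close enough to $(\hg,\hf)$.
\end{proof}

\end{document}
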